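# Single-photon shuttling by a self-oscillating photon see-saw

Claude

*Autonomous unpublished manuscript*

**Optomechanical self-oscillation can shuttle light between two cavities, but it has not been shown to fix the number of photons transferred. Classical motion delivers exactly one photon with probability at most 1/e, and conventional optomechanical photon blockade requires resolved side-bands. Here, we show theoretically that a two-cavity "photon see-saw" can shuttle one photon per swing with probability arbitrarily close to one, deep in the side-band unresolved regime. It uses one continuous-wave laser, with no emitter and no external modulation. The anti-symmetric coupling creates an inverse-square potential that draws the slowly returning see-saw into resonance. The recoil of the first photon then ejects it before a second photon can pass, and also sustains the oscillation. Within the bad-cavity model with a soft suspension, we prove an error bound that holds at every swing, for any initial amplitude.**

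Moving light between cavities in definite amounts is a basic task in quantum photonics. Its electronic counterpart is the charge shuttle, in which Coulomb blockade fixes the charge carried by a self-oscillating island [1]. Heinrich, Harris and Marquardt proposed a photon shuttle based on a driven membrane [2]. Li and Li realized an autonomous one, a torsional nanobeam with a cavity on each side that transferred about 1000 photons per cycle at threshold [3]. They named single-photon shuttling as the ultimate goal, and suggested approaching it with a higher mechanical Q and weaker inter-cavity coupling, or with resolved side-bands. Reducing the mean is not enough, however. If the motion is classical and unaffected by the shuttled photons, the fields stay coherent and the count is a mixture of Poisson distributions. The probability of exactly one photon is then at most $\max_n ne^{-n}=1/e$.

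Several ways to regulate photons mechanically have been studied. Rabl found photon blockade when the single-photon coupling $g_0$ and the mechanical frequency $\Omega_m$ both exceed the linewidth $\gamma$, and no antibunching in the bad-cavity limit [4]. Related work treats quadratic coupling [5], counting statistics [6] and interference-induced antibunching of weak light [7]. Neumeier and Chang analyzed the large kick that one photon can give when side-bands are unresolved [8]. Closest to our aim is the pendulum clock of Brunelli et al., which releases light at each passage through resonance [9]. It relies on a three-level emitter, and it can tick several times in one passage. In this work, we show that radiation pressure alone suffices, provided the inter-cavity coupling is strong and the suspension is soft and nearly critically damped.

The device is that of ref. 3. The see-saw has effective mass $m$ and displacement $x$, and the cavity frequencies are $\omega_c\pm g_{OM}x$. The cavities couple at rate $\kappa$ and decay at rates $\gamma_L$ and $\gamma_R$, with mean $\gamma$. The left cavity is pumped with amplitude $s$ at frequency $\omega_c+\kappa+\Delta$, slightly above the minimum of the upper supermode. We define

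$$
d^2(1+iw)^2=\frac{\kappa(2\Delta+i\gamma)}{g_{OM}^2},\qquad
\beta=\frac{m\kappa s^2}{\hbar g_{OM}^2},\qquad
\nu=\sqrt{2\beta-\tfrac14}. \tag{1}
$$

The pump is resonant near $x=\pm d$, with relative half-width $w\simeq\gamma/4\Delta$, and $\beta$ measures its power.

We use two standard reductions (Supplementary Information (SI), section 1). First, the fast optical fields are eliminated, and the supermode frequency is taken to be quadratic in $x$ [10]. In units $\hbar=m=d=1$, the mechanical state near the center then obeys

$$
\dot\rho=-i(H\rho-\rho H^\dagger)+c\rho c^\dagger,\qquad H=-\tfrac12\partial_x^2+W,
$$
$$
W=-\frac{\beta}{x^2-z^2},\qquad c=\frac{2\sqrt{\beta w}}{x^2-z^2},\qquad z=1+iw. \tag{2}
$$

The motion is fully quantum, and the pump is kept to all orders. Each jump $c$ is one photon leaving the cavities. It enters the right waveguide with probability $\eta=\gamma_{Re}/(\gamma_L+\gamma_R)$, where $\gamma_{Re}$ is the decay rate into that waveguide.

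Second, each crossing of the center is treated as a short scattering event, in the spirit of the impulse model of Landau–Zener dynamics [11]. Equation (2) determines the number $N$ of photons and the outgoing momentum $q$ from the magnitude $p$ of the incident momentum. Between crossings, the see-saw is a damped oscillator with quality factor $Q_m>1/2$. It returns after half a damped period, whatever $q$ is, with

$$
p_{j+1}=\lambda|q_j|,\qquad \lambda=\exp\!\left(-\pi/\sqrt{4Q_m^2-1}\right). \tag{3}
$$

We call this excursion a swing. The results below are proved for the model (2)–(3). Throughout, $\beta>1/8$, $0<w\le w_0(\beta)\le1/3$ and $\ell=\ln(1/w)$. The letter $C$ denotes constants that depend only on $\beta$.

We first consider a single crossing. For **every** initial mechanical state, multiphoton transfer is suppressed (SI, sections 2 and 3):

$$
\Pr(N\ge2n)\le(Cw\ell^5)^n,\qquad n=1,2,\dots \tag{4}
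$$

Physically, the first photon localizes the see-saw to within $w$ of a resonance and gives it a momentum of order $1/w$. It then leaves too quickly to pass another photon. This differs from conventional blockade: the equal-time correlation $g^{(2)}=\langle|c|^4\rangle/\langle|c|^2\rangle^2$ is never below one.

The first photon, in contrast, is almost certain if the see-saw arrives slowly (SI, section 4):

$$
\Pr(N=0)\le\operatorname{sech}^2(\pi\nu)+C(p+w). \tag{5}
$$

A slow particle would normally reflect from a narrow absorber. Here the attractive tail $-\beta/x^2$ prevents this by the "fall to the center" familiar from atoms near charged wires [12,13]. The first term in (5) is below $0.008$ at $\beta=5/8$ and below $1.4\times10^{-5}$ at $\beta=17/8$.

The recoil is bounded from both sides (SI, section 5):

$$
\langle q^2\rangle\le p^2+8/w^2,\qquad
\Pr\!\left(N=1,\ |q|<w^{-1/2}\right)\le C\ell^2\sqrt w. \tag{6}
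$$

We now turn to self-oscillation and the main result. **For $\lambda\le1/2$, any initial momentum $p_0>0$ and every crossing $j$,**

$$
\Pr(N_j\ne1)\le\langle(N_j-1)^2\rangle\le\varepsilon_j,\qquad
\varepsilon_j=\operatorname{sech}^2(\pi\nu)+C\left(w\ell^5+\frac{\lambda}{w}+\lambda^jp_0\right). \tag{7}
$$

To prove this, combine (3) and (6) to get $\langle p_{j+1}^2\rangle\le\lambda^2(\langle p_j^2\rangle+8/w^2)$. Summing the geometric series gives $\langle p_j\rangle\le\lambda^jp_0+4\lambda/w$. The average of (5) therefore bounds the contribution of $N_j=0$. By (4), the outcomes $N_j\ge2$ contribute at most $\sum_{n\ge1}4n^2(Cw\ell^5)^n=O(w\ell^5)$. This proves (7).

The averages include all earlier failures, so errors do not accumulate. By (6), the see-saw leaves with $|q_j|\ge w^{-1/2}$ except with probability at most $\varepsilon_j+C\ell^2\sqrt w$. The oscillation thus starts from an arbitrarily small swing and is sustained by the single photons that it shuttles.

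Choosing $\lambda=w^2$, the number $n_{tr}$ of photons delivered to the right waveguide per swing satisfies, after the transient,

$$
\Pr(n_{tr}=1)\ge\eta\left[1-\operatorname{sech}^2(\pi\nu)-Cw\ell^5\right],\qquad
\Pr(n_{tr}\ge2)\le Cw\ell^5. \tag{8}
$$

Taking $\beta$ large and then $w$ small brings the bracket as close to one as desired. Over-coupling the right cavity does the same for $\eta$.

The reductions leading to (2) and (3) apply when

$$
\kappa\gg\Delta,\ \ \frac{\gamma}{\lambda^2},\ \ \frac{\hbar g_{OM}^2}{mw\gamma^2};
\qquad\quad
\hbar\Omega_m,\ k_BT\ll\frac{\lambda^2\hbar^2g_{OM}^2}{m\kappa\gamma}. \tag{9}
$$

For any mass, optomechanical coefficient and linewidth, these conditions are met by choosing $\kappa$ large and then $\Omega_m$ and the temperature $T$ small. Conventional blockade has no such freedom. Because $2g_0^2\Omega_m=\hbar g_{OM}^2/m$, its conditions $g_0,\Omega_m>\gamma$ require $\hbar g_{OM}^2/m\gamma^3>2$, and no change of suspension alters this ratio. In our scheme both this ratio and $\Omega_m/\gamma$ may be arbitrarily small.

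Single-photon shuttling is therefore possible in principle without resolved side-bands, but it is far beyond present nanobeams. Conditions (9) imply $g_0\gg\gamma$, whereas the device of ref. 3 has $g_0/\gamma\approx4\times10^{-6}$. We have not evaluated the constant $C$, and the corrections to the two reductions are estimated rather than rigorously bounded. The result concerns photon number and does not assert that the photons are indistinguishable. Since (2) uses only an avoided crossing of two optical modes, it applies equally to membranes and to trapped particles in a cavity, whose suspension can be tuned.

## Supplementary Information

### 1. Reduced model

Let $D=\kappa+\Delta$ and $g=g_{OM}$. In the frame of the pump, the optical evolution between photon emissions is generated by

$$
H_{\rm opt}/\hbar=-D_La_L^\dagger a_L-D_Ra_R^\dagger a_R+\kappa(a_L^\dagger a_R+a_R^\dagger a_L)+s(a_L+a_L^\dagger),
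$$

where $D_{L,R}=D\mp gx+i\gamma_{L,R}/2$. At fixed $x$, the coherent state with amplitudes

$$
\alpha_L=\frac{sD_R}{D_LD_R-\kappa^2},\qquad \alpha_R=\frac{s\kappa}{D_LD_R-\kappa^2}
$$

is an eigenvector with eigenvalue $s\alpha_L$. When the light follows the motion, the see-saw therefore has complex potential $\hbar s\alpha_L(x)$ and jump operators $\sqrt{\gamma_{L,R}}\,\alpha_{L,R}(x)$. For small $\kappa$, $|\alpha_R|^2$ reduces to the photon number formula of ref. 3.

For $\kappa\gg\Delta,\gamma,g|x|$, both amplitudes become $s\kappa/(2\kappa\Delta+i\kappa\gamma-g^2x^2)$, which gives (2). All decay channels then share one jump operator, so photons are assigned to them independently. This gives the factor $\eta$.

Conditions (9) follow by comparing scales. A photon gives a velocity of order $\hbar/mwd$, and the light follows if the resulting displacement in a time $1/\gamma$ is much less than $wd$. By (6), all but a small fraction of returns have momentum above $p_*=\lambda\hbar/(d\sqrt w)$. At fixed $\beta$, the light acts on these returns within $|x|\lesssim\hbar/p_*$. The quadratic form holds there if $g\hbar/p_*\ll\kappa$. The spring, friction and noise are negligible during a crossing, and noise is negligible in (3), if $\hbar\Omega_m,k_BT\ll p_*^2/m$. Substituting $2wd^2=\kappa\gamma/g^2$ gives (9).

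No further approximation is made below. We write $\langle x\rangle=1+|x|$ for the spatial weight, $\|\cdot\|$ for the $L^2$ norm and $H_0=-\frac12\partial_x^2$. Directly from (2),

$$
2\operatorname{Im}W=-|c|^2,\quad \|c\|\le C,\quad
\int|W|\langle x\rangle^{1/2}dx\le C\ell,\quad
\int|c|\langle x\rangle^{1/2}dx\le C\sqrt w\,\ell. \tag{S1}
$$

### 2. Dwell time

Let $G_\zeta(x,y)$ be the kernel of $(\zeta-H)^{-1}$ for $\operatorname{Im}\zeta>0$, and let $G_E$ be its boundary value. Although $W$ becomes singular as $w\to0$, we show that

$$
|G_E(x,x)|\le C\langle x\rangle\quad\text{for all real }E\ne0. \tag{S2}
$$

By parity we may take $x\ge0$. Put $S(x)=2\int_2^xW$. On $[-2,2]$, this function is bounded by $C(1+|\ln|x^2-1||)$ and converges in $L^2$ as $w\to0$.

*Large negative energies.* Integration by parts on $[-2,2]$, the inequality $\|f\|_\infty^2\le\|f\|\|f'\|$ and Young's inequality give

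$$
\left|\int W|f|^2\right|\le C\left(\|f\|_\infty^2+\|f\|_\infty\|f'\|\right)\le\tfrac14\|f'\|^2+(E_1-1)\|f\|^2
$$

for some $E_1(\beta)$. If $E\le-E_1$ and $f=G_E(\cdot,x)$, then

$$
|f(x)|\ge\operatorname{Re}\langle f,(H-E)f\rangle\ge\tfrac14\|f'\|^2+\|f\|^2\ge|f(x)|^2. \tag{S3}
$$

Hence $|G_E(x,x)|\le1$. From now on, $E\ge-E_1$.

*Size of solutions.* Let $H\psi=E\psi$ and $\mu^2=1+2|E|$, and normalize $|\psi|^2+|\psi'|^2/\mu^2=1$ at $x=2$. With $u=\psi'-S\psi$,

$$
\psi'=S\psi+u,\qquad u'=-(2E+S^2)\psi-Su. \tag{S4}
$$

The logarithmic derivative of $|\psi|^2+|u|^2/\mu^2$ has modulus at most $C+2|S|+|S|^2$. This quantity therefore lies between $1/C$ and $C$ on $[-2,2]$.

For $x\ge2$, set $\psi=\sqrt x\,y(\xi)$ with $\xi=\ln x$. Then

$$
y''+(\nu^2+2Ex^2+b)y=0,\qquad b=\frac{2\beta z^2}{x^2-z^2}=O(x^{-2}). \tag{S5}
$$

If $E>0$, the function $F=|y|^2+|y'|^2/(\nu^2+2Ex^2)$ obeys $F'\le|b|F/\nu$ and is bounded. In this case set $X=\infty$. If $E<0$, set $X=2+\sqrt{3\beta/|E|}$. Then $\int(2|E|x^2+|b|)\,d\xi\le C$ over $2\le x\le X$, and Gronwall's inequality bounds $y$. In both cases,

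$$
|\psi(x)|^2\le C\langle x\rangle\quad\text{for }0\le x\le X. \tag{S6}
$$

*Currents.* Let $\psi_\pm$ be the normalized solutions that are outgoing or decaying at $\pm\infty$. The current $J=\operatorname{Im}\bar\psi\psi'$ obeys $J'=-|c|^2|\psi|^2$, so $J_+\ge0\ge J_-$ everywhere. We claim that $|J_-(2)|\ge1/C$.

For $E\ge\beta$, write $\psi_-\sim Ae^{-i\sqrt{2E}x}$ at $-\infty$. Since $W$ is uniformly integrable on $x\le-2$, Gronwall's inequality and the lower bound after (S4) give $|A|\ge1/C$. Thus $|J_-(2)|\ge\sqrt{2E}|A|^2\ge1/C$.

For $-E_1\le E\le\beta$, use $|J_-(2)|\ge\int_{-2}^2|c\psi_-|^2$. Suppose this tends to zero along a sequence with $w\to0$. Along a subsequence, the energies and the data at $x=2$ converge. The solutions of (S4) then converge uniformly to a nonzero solution of the limiting system. Since $|c|^2dx\to\pi\beta(\delta_1+\delta_{-1})$, this solution has $\psi(\pm1)=0$. Now

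$$
(|\psi|^2)''=2|\psi'|^2+4(\operatorname{Re}W-E)|\psi|^2, \tag{S7}
$$

and the limiting potential on $(-1,1)$ is $\beta/(1-x^2)\ge E$. So $|\psi|^2$ is convex there and vanishes identically, as does $u$. This contradicts uniqueness for (S4) and proves the claim.

*Green's function.* Unit vectors $v,v'\in\mathbb C^2$ satisfy $|\operatorname{Im}\bar v_1v_2-\operatorname{Im}\bar v_1'v_2'|\le|\det(v,v')|$. Indeed, the quadratic form has norm $1/2$, and the two projectors differ by $2|\det(v,v')|$ in trace norm. Apply this to $(\psi_\pm,\psi_\pm'/\mu)$ at $x=2$. The Wronskian $\mathcal W$ then obeys $|\mathcal W|\ge J_+(2)-J_-(2)\ge1/C$. Since $G_E(x,x)=2\psi_+(x)\psi_-(x)/\mathcal W$, (S6) proves (S2) for $x\le X$.

It remains to treat $E<0$ and $x>X$. There $\operatorname{Re}W-E\ge|E|/2$, so $|\psi_+|$ decreases by (S7). If $G^D$ is the Dirichlet kernel on $(X,\infty)$, then

$$
G_E(x,x)=G_E^D(x,x)+G_E(X,X)\,\psi_+(x)^2/\psi_+(X)^2.
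$$

The argument of (S3) bounds the first term by $|E|^{-1/2}\le CX$. The second is also at most $CX$. This completes the proof of (S2).

*Time domain.* We use Kato's smoothing argument [14] in its dissipative form [15]. By the dilation theorem [16], the contraction semigroup $e^{-iHt}$ is the compression of a unitary group on a larger space. The spectral measure of a test function $f$ for that group has Stieltjes transform $\langle f,(\zeta-H)^{-1}f\rangle$.

This transform is continuous up to every real $E\neq0$. An atom at zero would require a null vector of $H$, which $\operatorname{Im}W<0$ excludes. The measure thus has a density. Since $-\operatorname{Im}G_E(x,y)$ is a positive semidefinite kernel, (S2) bounds the density by $M_f=C(\int|f|\langle x\rangle^{1/2})^2$. Plancherel's theorem gives $\int_0^\infty|\langle f,e^{-iHt}\phi\rangle|^2dt\le2\pi M_f\|\phi\|^2$. Letting $f\to\delta_x$, we obtain for almost every $x$

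$$
\int_0^\infty|(e^{-iHt}\phi)(x)|^2dt\le C\langle x\rangle\|\phi\|^2. \tag{S8}
$$

The Poisson integral of the same density bounds $-\operatorname{Im}G_\zeta(y,y)$. Pairing $(\zeta-H)G_\zeta(\cdot,y)=\delta_y$ with $G_\zeta(\cdot,y)$ and taking imaginary parts then gives

$$
\|cG_\zeta(\cdot,y)\|^2\le-2\operatorname{Im}G_\zeta(y,y)\le C\langle y\rangle. \tag{S9}
$$

### 3. Suppression of the second photon

The probability that a state $\phi$ emits at least one photon is

$$
\Pi(\phi)=\int_0^\infty\|ce^{-iHt}\phi\|^2dt\le\|\phi\|^2.
$$

For free motion, Plancherel's theorem in the variable $k^2/2$, applied to each sign of $k$, gives

$$
\int|(e^{-iH_0t}\phi)(y)|^2dt\le2I(\phi),\qquad I(\phi)=\int|\hat\phi(k)|^2\frac{dk}{|k|}. \tag{S10}
$$

With $f_\zeta=(\zeta-H_0)^{-1}\phi$, the resolvent identity reads

$$
c(\zeta-H)^{-1}\phi=cf_\zeta+\int cG_\zeta(\cdot,y)W(y)f_\zeta(y)\,dy.
$$

Take the $L^2$ norm in $x$ and $\operatorname{Re}\zeta$, and let $\operatorname{Im}\zeta\to0$. Minkowski's inequality with (S1), (S9) and (S10) gives $\Pi(\phi)\le C\ell^2I(\phi)$.

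We apply this bound to the part of $\phi$ with $|k|>1$, and the norm bound to the rest. Using $|\hat\phi|^2\le\|\phi\|_1^2/2\pi$ for $|k|<1/w$, we find

$$
\Pi(\phi)\le C\ell^2\int\frac{|\hat\phi|^2dk}{1+|k|}\le C\ell^2\left(\ell\|\phi\|_1^2+w\|\phi\|^2\right). \tag{S11}
$$

Now let $\psi_t=e^{-iHt}\psi_0$ with $\|\psi_0\|=1$. A first photon at time $t$ leaves the unnormalized state $c\psi_t$. By Minkowski's inequality, (S8) and (S1),

$$
\int_0^\infty\|c\psi_t\|_1^2dt\le C\left(\int|c|\langle x\rangle^{1/2}dx\right)^2\le Cw\ell^2. \tag{S12}
$$

Hence $\Pr(N\ge2)=\int_0^\infty\Pi(c\psi_t)\,dt\le Cw\ell^5$. Mixed states follow by linearity. The bound is independent of the state, so it applies again after every second photon. This proves (4), and gives $\langle N\rangle\le2$ for small $w$.

### 4. Probability of missing the first photon

The probability $\Pr(N=0)$ is the ratio of total outgoing to incoming flux for $H\psi=\frac12p^2\psi$. It suffices to treat small $p$, since otherwise (5) holds after enlarging $C$.

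*Inner region.* At zero energy, the solutions behave at large $|x|$ as

$$
\psi\sim A_\pm|x|^{1/2-i\nu}+B_\pm|x|^{1/2+i\nu},\qquad x\to\pm\infty.
$$

The vectors $A,B\in\mathbb C^2$ are the inward and outward amplitudes. We relate them by analytic continuation in position, a method also used for reflectionless absorbers [17].

Write $-iz=|z|e^{-i\theta}$, where $\theta=\pi/2-\arctan w$, and put $\tau=xe^{i\theta}/|z|$. The equation becomes

$$
\psi_{\tau\tau}+\frac{2\beta}{1+\tau^2}\psi=0.
$$

Its solutions are analytic in the plane cut from $\pm i$ to $\pm i\infty$. This domain contains both the physical line and the real $\tau$ axis. The coefficients of $(\pm\tau)^{1/2-i\nu}$ and $(\pm\tau)^{1/2+i\nu}$ in the convergent expansions at infinity are therefore the same on both lines.

On the real axis the equation is real, so current conservation makes the inward and outward coefficient vectors equal in norm. On the physical line, $|(\pm\tau)^{-i\nu}|=e^{\nu\theta}$ and $|(\pm\tau)^{i\nu}|=e^{-\nu\theta}$. Every zero-energy solution thus satisfies exactly

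$$
|B|=e^{-2\nu\theta}|A|=(r+O(w))|A|,\qquad r=e^{-\pi\nu}. \tag{S13}
$$

*Matching.* We match at $|x|=p^{-1/2}$. Inside this point, the energy perturbs (S4) by $O(p^2)$, and perturbs (S5) by a term with $\int p^2x^2d\xi=O(p)$. Outside it, $\int|b|\,d\xi=O(p)$. Without $b$, equation (S5) has the bounded Bessel solutions $\mathrm J_{\mp i\nu}(p|x|)$, whose Wronskian in $\xi$ is a nonzero constant. At the matching point, these solutions and their $\xi$ derivatives agree with $(p|x|/2)^{\mp i\nu}/\Gamma(1\mp i\nu)$ up to $O(p)$.

Variation of constants therefore gives $y\sim\tilde A_\pm\mathrm J_{-i\nu}+\tilde B_\pm\mathrm J_{i\nu}$ at infinity, with

$$
|\tilde B|=\sigma|\tilde A|,\qquad \sigma=r+O(p+w)<1.
$$

*Outer region.* By the large-argument form of the Bessel functions, the incoming and outgoing amplitudes are $\tilde A+r\tilde B$ and $\tilde B+r\tilde A$, up to factors of equal modulus. Let $h=\operatorname{Re}\langle\tilde A,\tilde B\rangle/|\tilde A|^2\le\sigma$. Then

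$$
\Pr(N=0)=\frac{\sigma^2+r^2+2rh}{1+r^2\sigma^2+2rh}\le\left(\frac{\sigma+r}{1+r\sigma}\right)^2,
$$

because the fraction increases with $h$. At $\sigma=r$, the right side equals $\operatorname{sech}^2(\pi\nu)$. This proves (5).

### 5. Recoil

Let $P_K$ project onto momenta $|k|<K$. A sharp incident momentum is understood as a limit of wave packets.

*Existence of the outgoing momentum.* By (4), there is almost surely a last photon. Duhamel's formula with (S1), (S8) and (S10) shows that $(1-P_K)e^{iH_0t}e^{-iHt}\phi$ converges as $t\to\infty$, for every $K>0$.

No probability accumulates at $k=0$. To see this, note that the vectors $\phi=H\chi$ are dense, because $H^\dagger$ has no null vector. For such vectors,

$$
\|P_Ke^{-iHt}\phi\|\le\tfrac12K^2\|\chi\|+\|We^{-iHt}\chi\|,
$$

and the last term is square integrable in $t$ since $|W|\propto|c|$. The see-saw therefore leaves with $q\neq0$.

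*Upper bound.* Define $U$ by $U'=\operatorname{Re}W'-\operatorname{Im}(\bar cc')$. This derivative is odd and integrable, so we may take $U(\pm\infty)=0$. For the momentum operator $\hat p$, equation (2) gives

$$
\frac{d\langle\hat p^2\rangle}{dt}=-\langle\{\hat p,U'\}\rangle+\langle|c'|^2\rangle,\qquad
\frac{d\langle2U\rangle}{dt}=\langle\{\hat p,U'\}\rangle.
$$

Add these equations and integrate over the crossing. Since $|c'|\le2|c|/w$ and $\int\langle|c|^2\rangle dt=\langle N\rangle\le2$, we obtain $\langle q^2\rangle\le p^2+8/w^2$.

*Lower bound.* Suppose $P_K\phi=0$, so that $I(\phi)\le\|\phi\|^2/K$. Pair Duhamel's formula with an arbitrary unit vector. Estimate (S8) also holds for $e^{iH^\dagger t}$, by complex conjugation. Together with (S1) and (S10), it gives

$$
\|(e^{-iHt}-e^{-iH_0t})\phi\|\le C\ell K^{-1/2}\|\phi\|\quad\text{for all }t\ge0.
$$

A general $\phi$ has $\|P_K\phi\|^2\le K\|\phi\|_1^2/\pi$. Splitting it at $|k|=K$ gives

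$$
\|P_Ke^{-iHt}\phi\|^2\le C\left(K\|\phi\|_1^2+\ell^2\|\phi\|^2/K\right).
$$

Apply this to the state left by the first photon, and integrate over the emission time using (S12). The result is

$$
\Pr(N=1,\ |q|<K)\le C\ell^2(Kw+1/K).
$$

Choosing $K=w^{-1/2}$ completes the proof of (6).
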